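# A short proof of the Qiu–Zhou theorem on cluster categories of punctured surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Zhou identified the string objects of the cluster category of a punctured surface with tagged curves. They showed that shift is tagged rotation, that $\dim\operatorname{Ext}^1$ is an intersection number, and that the exchange graph is connected. We prove their theorem, in every characteristic, without the classification of modules over clannish or gentle algebras and without the known descriptions of their morphisms and Auslander–Reiten translates. The main step computes the rank of one matrix: semicontinuity gives one inequality and a discrete maximum principle gives the other.

## 1. The theorem

Let $k$ be an algebraically closed field. Let $S$ be a connected marked surface of positive rank with nonempty boundary, possibly with punctures [FST]. Curves join marked points or punctures and may cross themselves. They are taken up to homotopy and reversal, and are neither trivial nor boundary segments. We represent them by geodesics for a hyperbolic metric in which the marked points and punctures are ideal points.

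A *tagged curve* has a tag in $\{0,1\}$ at each end that is a puncture, and satisfies two conditions.

- **(T1)** It cuts out no once-punctured monogon: no subpath, the whole curve included, closes up to a loop going once round a puncture.
- **(T2)** If both ends are punctures, its *completion* (the closed curve running along it and round both ends) is not a proper power. Powers are taken in the fundamental group modulo the squares of the loops round punctures.

These are the meanings under which [QZ] translates the conditions into words; (T2) is spelled out in this way in [HZZ, §2].

The *tagged rotation* $\rho$ moves each boundary endpoint anticlockwise to the next marked point and changes every tag. The number $\operatorname{Int}(\gamma,\delta)$ is the minimal number of interior intersections plus the number of *tagged intersections*. A tagged intersection is a pair of ends, one of each curve, at the same puncture and with different tags. If the curves issuing from these ends are homotopic, the pair counts only when the other two ends also lie at a puncture and have different tags.

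A triangulation $T$ is *admissible* if every puncture lies inside a self-folded triangle. Let $\mathcal C(T)$ be the cluster category of its quiver with potential $(Q_T,W_T)$. String objects are recalled in §2.

**Theorem** [QZ, Theorem 1.1]. *For admissible $T$ there is a bijection $\gamma\mapsto X^T_\gamma$ from tagged curves to string objects of $\mathcal C(T)$ with the following properties.*

1. *For every admissible $T'$ there is a triangle equivalence $\Theta:\mathcal C(T)\to\mathcal C(T')$ with $\Theta X^T_\gamma\cong X^{T'}_\gamma$ for all $\gamma$.*
2. *$X^T_{\rho\gamma}\cong X^T_\gamma[1]$.*
3. *$\operatorname{Int}(\gamma,\delta)=\dim\operatorname{Ext}^1(X^T_\gamma,X^T_\delta)$ for all tagged curves $\gamma,\delta$.*
4. *The exchange graph of cluster-tilting objects is isomorphic to that of tagged triangulations, and hence is connected.*

As in [FST] and in the proofs of [QZ], we set aside the once-punctured monogon. Its category has type $A_1$, and the theorem is immediate once its two tagged curves are declared to cross once.

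### Earlier proofs and what is new

The proof in [QZ] rests on:

- the classification of modules over clannish algebras [Bo, CB1, De];
- Geiß's theorems on their homomorphisms and Auslander–Reiten translates [G1];
- Calabi–Yau reduction from a surface with extra marked points.

He, Zhou and Zhu [HZZ] extend the results on modules to all skew-gentle algebras, using the same theory of clans. In characteristic different from $2$, Geiß [G2] and Geiß, Labardini-Fragoso and Wilson [GLW] rework the intersection formula and extend it to closed curves, again starting from [CB1]. Also in characteristic different from $2$, Amiot and Plamondon [AP] deduce the list of indecomposables from the unpunctured classification [BZ]. Yurikusa [Yu] proves connectedness separately, from the density of $g$-vector cones.

What is new here is a proof of the whole theorem that uses none of the three inputs above and no classification in their place. Sections 3 and 4 give the dimensions of Hom spaces, indecomposability and the bijection in one argument. The same matrix then yields (3) and (4). For (1) we keep the local mutation strategy of [QZ] and give the computation in full.

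Several other ideas are borrowed. The graph of pairs goes back to [CB2, G1], and the degeneration of skew-gentle to gentle algebras is well known (see [AB]). Section 5 uses the cohooks of [BR]. Section 7 combines Kac's argument for generic decompositions [Ka] with a version of the generic modules of [Ca].

### General facts used

Let $\mathcal C$ be the cluster category of a quiver with potential whose Jacobian algebra $\Lambda$ is finite-dimensional. Modules are representations of the quiver, and paths compose from right to left. We write $\hom=\dim\operatorname{Hom}$.

**(F1)** [Am, KR, Pa; AIR, §4]. The category $\mathcal C$ is $2$-Calabi–Yau, with a cluster-tilting object $\Gamma=\bigoplus\Gamma_i$. Its maximal rigid objects are its cluster-tilting objects. The functor $H=\operatorname{Ext}^1(\Gamma,-)$ induces $\mathcal C/(\Gamma)\simeq\operatorname{mod}\Lambda$, and sends $\Gamma_i[-1]$ and $\Gamma_i[1]$ to the projective and the injective at $i$. For indecomposable $X,Y\notin\operatorname{add}\Gamma$, we have $H(X[1])=\tau HX$ and
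$$\dim\operatorname{Ext}^1(X,Y)=\hom(HX,\tau HY)+\hom(HY,\tau HX).$$

**(F2)** [AIR, Proposition 2.4]. If $P_1\to P_0$ is a minimal projective presentation of $M$, then
$$\hom(N,\tau M)=\hom(M,N)-\hom(P_0,N)+\hom(P_1,N).$$

**(F3)** (Voigt's lemma [Ga].) A module without self-extensions has an open orbit in its module variety.

**(F4)** [FST, Propositions 3.8 and 7.10]. The triangulations of an unpunctured marked surface are connected by flips, and so are the tagged triangulations of $S$.

Part (1) also uses the general mutation theorem, stated as (F5) in §8.

## 2. Diagrams and modules

Call the two sides of a self-folded triangle its *radius* and its *noose*. Delete the radii from $T$. The remaining arcs cut $S$ into *cells*, which are triangles and once-punctured monogons.

Form a quiver whose vertices are these arcs. For each corner of a cell between two arcs, draw an arrow going anticlockwise round the corner. The monogon of a puncture $p$ gives a loop $\varepsilon$ at its noose, which we also call $p$. Define $\Lambda$ by the relations
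$$\varepsilon^2=\varepsilon,\qquad \beta\alpha=0\quad\text{for consecutive arrows of one triangle}.$$
The paths turning round a single marked point, with the trivial paths, form a finite basis of $\Lambda$.

Split each $p$ into vertices $p_0,p_1$, with idempotents $e_p-\varepsilon$ and $\varepsilon$, and split the triangle arrows into their components. This gives $Q_T$, and $W_T$ is the sum of the $3$-cycles coming from the triangles. Its cyclic derivatives are the components of the relations $\beta\alpha$, so $\Lambda$ is the Jacobian algebra.

The vertices of $Q_T$ correspond to the elements of the tagged version $T^\times$ of $T$. The radius at $p$ with tag $\kappa$ corresponds to $p_{1-\kappa}$.

A *diagram* consists of finitely many points on the arcs and segments in the cells, with exactly one segment on each side of each point. There are two kinds of segment.

- A *turn* cuts off one corner. It is directed like the arrow of that corner, from its *tail* to its *head*.
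- A *stop* runs from a point, its *foot*, to the opposite vertex of a triangle or to the puncture of a monogon.

A connected diagram is *open* if it has two stops, and *closed* if it has none.

Give each turn a weight $w\in k^\times$. Give each point $b$ on a noose a label $\kappa_b\in\{0,1\}$, with different labels at the two ends of a monogon turn. At the foot of a stop in a monogon, the label is called the tag.

The module of the diagram has the points as a basis. An arrow sends the tail of each turn at its corner to $w$ times the head, and sends other points to zero. For $\varepsilon$ we add the diagonal term $b\mapsto\kappa_b b$. The *standard* choice has all weights $1$, tails labelled $0$ and heads labelled $1$. For an open diagram, rescaling the basis shows that the weights do not affect the isomorphism class.

### Lines

A *ray* $x$ is a point together with a side of its arc, and $\bar x$ is the opposite ray. Put $\theta(x)=-1,0,1$ according as the point is a tail, a foot or a head on that side. Thus the curve bears left, stops or bears right.

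For diagrams $\gamma,\delta$, define a graph $G(\gamma,\delta)$. Its vertices are the pairs $(b,c)$ of a point of $\gamma$ and a point of $\delta$ on the same arc. Turns $b\to b'$ and $c\to c'$ at the same corner give an edge from $(b,c)$ to $(b',c')$.

On each side of a vertex we have rays $x$ of $\gamma$ and $y$ of $\delta$. There is an edge on that side exactly when $\theta(x)=\theta(y)\ne0$. Otherwise that side is an *end*, with *sign* $\operatorname{sgn}(\theta(y)-\theta(x))$. The components of the graph are therefore *lines*, each with two ends, and cycles. Cycles arise only from pairs of closed components.

An end is *good* if its sign is $+$ or $0$, unless it consists of two stops with different tags. Let $n_j(\gamma,\delta)$ be the number of lines with exactly $j$ good ends.

For open diagrams, a line with both signs $0$ is called *diagonal*. It identifies the two diagrams, ignoring labels. There is at most one such line, because a reversal of a diagram can preserve neither a turn nor the two sides of a point.

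### Strings

Travel along an open diagram in both directions, bouncing back at punctures. Record the segments traversed, writing the single letter $p$ for every segment in the monogon of $p$. The resulting word is the *itinerary*. It is finite unless both stops are at punctures.

A *string* is an open diagram with tags that satisfies the following conditions.

- **(A1)** For each monogon turn $b\to b'$, the line of $G(\gamma,\gamma)$ that leaves the monogon at $(b',b)$ has sign $+$ at its other end.
- **(A2)** If both stops are at punctures and the segments are numbered $0,\dots,N$, the itinerary has no period smaller than $2N$.

Reading segments as letters, these are the admissible words of [QZ, §2], and their standard modules $M(\gamma)$ are the modules constructed there. The *string objects* are the $\Gamma_i$ and the indecomposables $X$ with $HX\cong M(\gamma)$ for a string $\gamma$.

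In (A2) the itinerary is symmetric about $0$, so it has period $2j$ exactly when it is symmetric about $j$. Only a letter $p$ can be a centre of symmetry. Hence (A2) says that no monogon turn is such a centre.

**Lemma 1.** *Cutting into segments is a bijection from tagged curves outside $T^\times$ to strings.*

*Proof.* The dual graph of the cells in the universal cover is a tree. An open diagram never backtracks, so it comes from a unique geodesic.

Place a lift of a puncture at $\infty$ in the upper half-plane, with stabiliser generated by $z\mapsto z+1$ and with the vertices of the lifted monogon at the integers. A lift of the curve ending at $\infty$ is a radius or gives a stop. A lift with real endpoints $u<v$ meets its translate, possibly at an endpoint, exactly when $v-u\ge1$.

So (T1) says that always $v<u+1$. Such a lift, if it enters the monogon, cuts off one corner, say $-1<u<0<v<1$. The rays leaving the head and the tail of this turn lift to rays through the side $(0,1)$ that end at $u+1$ and $v$. The inequality $v<u+1$ says that the first ends to the left of the second, as seen from the monogon. This is (A1).

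The group in (T2) is a free product of cyclic groups, and $2N$ consecutive letters of the itinerary form the cyclically reduced word of the completion. By the normal form in free products, (T2) is equivalent to (A2). ∎

## 3. A maximum principle

Let $x$ be a ray of an open diagram. Follow it, bouncing at punctures, and let $\theta_0,\theta_1,\dots$ be the values of $\theta$ on entering the successive *triangles*. Put
$$h(x)=\sum_{n\ge0}3^{-n}\theta_n,\qquad
\varphi(x)=\begin{cases}h(x)&\text{if $x$ enters a triangle},\\ h(x)-h(\bar x)&\text{if $x$ enters a monogon.}\end{cases}$$
Since $\operatorname{sgn}h(x)=\theta_0$, the number $h(x)$ determines all the $\theta_n$.

The *slope* of a point $b$ with rays $x,\bar x$ is
$$\sigma(b)=h(x)+h(\bar x).$$
Passing through a monogon does not change $h$. Thus **the two ends of a monogon turn have the same slope**. Moreover, $\varphi$ takes opposite values $-D$ and $D$ on the rays entering the monogon at the tail and the head. Call $D$ the *defect* of the turn. At a stop, $\varphi=0$.

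At a vertex of a line choose a direction, with rays $x,y$, and put
$$d=h(y)-h(x),\qquad \bar d=h(\bar y)-h(\bar x).$$
Moving forward along an edge leaves $(d,\bar d)$ unchanged in a monogon. In a triangle it acts by
$$(d,\bar d)\longmapsto(3d,\bar d/3).\tag{3.1}$$

**Lemma 2.** *On a string, $\operatorname{sgn}\varphi(x)=\theta(x)$ for every ray. For an open diagram drawn without crossings, (A1) implies (A2).*

*Proof.* Assume (A1). The first assertion means that all defects are positive.

Take a monogon turn of defect $D$, and follow the line in (A1). Initially $(d,\bar d)=(D,-D)$. Suppose the line has $\ell$ triangle edges, and let $y,z$ be the rays at its far end, so that $\theta(y)<\theta(z)$.

If that end lies in a triangle, then $3^\ell D=h(z)-h(y)>0$. Otherwise $\ell\ge1$, and
$$(3^\ell+3^{-\ell})D=\varphi(z)-\varphi(y).\tag{3.2}$$
The right side is the sum of the defects of the one or two turns entered by $y,z$. The coefficient on the left exceeds $2$, so the smallest defect cannot be negative. It also follows that if $D=0$, then the far end lies in a monogon and the turns there have defect $0$.

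Now $D=0$ means that the turn is a centre of symmetry of the itinerary. We have just produced a second centre, so the itinerary is infinite. Thus a zero defect exists exactly when (A2) fails.

Finally, suppose there are no crossings. Among the turns of defect $0$, choose one with the most points between its two ends on the noose. The number of points between the two strands is constant along the line. The rays $y,z$ enter disjoint segments of a monogon, and the outer one is a turn whose ends enclose the other. That turn has defect $0$ and encloses more points, a contradiction. ∎

For a vertex $(b,c)$, put $\Delta=\sigma(c)-\sigma(b)=d+\bar d$. On a diagonal line, $\Delta=0$.

**Lemma 3.** *Consider a non-diagonal line of two strings. From any vertex with $\Delta\ge0$ one can walk to an end of sign $+$ without decreasing $\Delta$. If the line has two good ends, then $\Delta>0$ throughout.*

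*Proof.* By Lemma 2, the sign of an end, with the direction pointing towards it, is $\operatorname{sgn}d$ in a triangle and $\operatorname{sgn}(d-\bar d)$ in a monogon. In particular $(d,\bar d)\ne(0,0)$.

Choose the direction with $d\ge\bar d$; in case of equality, choose one that enters a triangle. Then $d>0$ and $d\ge|\bar d|$. By (3.1), each triangle edge increases $\Delta$ and makes the last inequality strict. So the end reached has sign $+$.

Exchanging the strings shows that a vertex with $\Delta\le0$ forces an end of sign $-$. This gives the second assertion. ∎

## 4. Homomorphisms and the bijection

Let $M,N$ be the modules of diagrams $\gamma,\delta$. For a cell $E$, let $M|_E$ be the representation formed by the spaces on the sides of $E$ and the arrows of $E$. Choose a positive side of each arc. A homomorphism is a family of homomorphisms on the cells that agree across the arcs. Hence $\operatorname{Hom}(M,N)$ is the kernel of
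$$\Phi:\ C^0=\bigoplus_E\operatorname{Hom}(M|_E,N|_E)\longrightarrow C^1=\bigoplus_a\operatorname{Hom}_k(M_a,N_a),\qquad f\mapsto(f_a^+-f_a^-).$$

The vertices $(b,c)$, viewed as elementary maps $b\mapsto c$, form a basis of $C^1$. The space $C^0$ has a basis indexed by the edges and the good ends, which we now write down. A prime denotes the other end of a turn in the cell under consideration.

In a triangle, an edge whose turns have weights $w,w'$ gives $w(b,c)+w'(b',c')$, where $b,c$ are the tails. A good end gives $(b,c)$.

Give all monogon turns the weight $1/\lambda$. Such a turn spans a free $k[\varepsilon]$-module on its tail $b$, with $b'=\lambda(\varepsilon-\kappa_b)b$. So a tail may be sent anywhere, whereas a foot must be sent to an eigenvector. This gives the following basis in a monogon.

| $b$ | $c$ | homomorphism |
|---|---|---|
| tail | tail | $(b,c)+(b',c')+\lambda(\kappa_c-\kappa_b)(b',c)$ |
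| tail | head or foot | $(b,c)+\lambda(\kappa_c-\kappa_b)(b',c)$ |
| foot | head | $(b,c)+\lambda(\kappa_b-\kappa_c)(b,c')$ |
| foot | foot with the same tag | $(b,c)$ |

In these bases the matrix $\Phi_\lambda$ is polynomial in $\lambda$, and $\Phi_0$ has one block for each component of $G(\gamma,\delta)$. A line with $m$ vertices and $j$ good ends gives a bidiagonal block of maximal rank, with $m$ rows and $m-1+j$ columns.

**Proposition 4.** *Let $\gamma,\delta$ be strings, with any choice of labels on their turns.*

*(a) We have $\hom(M,N)=n_2(\gamma,\delta)$ and $\dim\operatorname{coker}\Phi=n_0(\gamma,\delta)$.*

*(b) The isomorphism class of $M$ does not depend on the labels of the turns.*

*(c) The modules $M(\gamma)$ are indecomposable and pairwise non-isomorphic.*

*Proof.* Give the triangle turns weight $1$. The description of the blocks shows that $\dim\ker\Phi_0=n_2$ and $\dim C^0-\dim C^1=n_2-n_0$. For every $\lambda\ne0$ the kernel of $\Phi_\lambda$ has dimension $\hom(M,N)$, since weights can be rescaled. Semicontinuity gives $\hom(M,N)\le n_2$.

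Let $U$ be the set of vertices with $\Delta>0$. Keep only the columns of the edges within $U$ and of the good ends at vertices of $U$. These columns are supported on $U$, because the two ends of a monogon turn have equal slope.

By Lemma 3, every component of $U$ has a good end, and $U$ contains every non-diagonal line with two good ends. So the number of columns kept exceeds $|U|$ by the number of such lines. We obtain at least that many independent homomorphisms that *strictly raise slope*: each point is sent to a combination of points of larger slope.

If $\gamma\ne\delta$ as tagged curves, no diagonal line has two good ends. Then $\hom(M,N)=n_2$, and every homomorphism strictly raises slope. The same holds from $N$ to $M$, so no composite is the identity, and $M\not\cong N$.

If $\gamma=\delta$, the same count with $\Delta\ge0$ includes the diagonal and gives $\hom(M,N)=n_2$. This proves (a). If the labels also agree, the endomorphisms that strictly raise slope form a hyperplane of nilpotent elements. Thus $\operatorname{End}M$ is local, proving (c).

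For (b), take two labellings of $\gamma$. The rank of $\Phi_\lambda$ is constant, including at $0$. So the identity, which lies in $\ker\Phi_0$, extends to a vector $f(\lambda)\in\ker\Phi_\lambda$ of rational functions regular at $0$. For all but finitely many $\lambda$, this is an isomorphism. ∎

Define $X_\gamma=\Gamma_i$ if $\gamma\in T^\times$ corresponds to $i$, and put $M(\gamma)=0$ in that case. Otherwise let $X_\gamma$ be the indecomposable with $HX_\gamma\cong M(\gamma)$. By Lemma 1 and Proposition 4(c), this is the bijection of the theorem.

## 5. Rotation: proof of (2)

Push the boundary endpoints of $\gamma$ half a step anticlockwise, into the interiors of boundary segments. The resulting homotopy class has a unique representative $\hat\gamma$ that does not backtrack in the dual graph. It is obtained as follows.

Suppose $\gamma$ is a string. Consider a stop from a side $a$ of a triangle to the vertex $v$, and let $a'$ be the side following $a$ clockwise. Replace the stop by the turn from $a$ to $a'$. Then continue round $v$, against the arrows, until the boundary is reached.

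If $\gamma\in T^\times$, start with one point on $\gamma$, or with a stop in the monogon when $\gamma$ is a radius. Continue round each boundary endpoint, against the arrows, to the boundary.

The directed turns make $\hat\gamma$ a zigzag with sources and sinks. For a source or sink $b$, let $e_b$ be the idempotent of its arc, with two exceptions:

- on the boundary, $e_b=0$;
- at the foot of a stop at $p$ with tag $\kappa$, take $e_{p_\kappa}$ for a source and $e_{p_{1-\kappa}}$ for a sink.

Define
$$\partial_\gamma:\ P_1=\bigoplus_{c\text{ sink}}\Lambda e_c\longrightarrow P_0=\bigoplus_{b\text{ source}}\Lambda e_b .$$
Its entries are right multiplication by $\pm e_c\,u\,e_b$, where $u$ is the directed path in $\hat\gamma$ from $b$ to $c$. Two paths into one sink get opposite signs. Any other signs give an isomorphic map.

**Lemma 5.** $\operatorname{coker}\partial_\gamma\cong M(\gamma)$.

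*Proof.* For $\gamma\in T^\times$ we have $P_0=0$. For a string, send each generator of $P_0$ to its point in $M(\gamma)$. The relations hold there, so we obtain a map from the cokernel.

Conversely, for each point $b$ of $\hat\gamma$, define $z_b$ in the cokernel by applying the directed path to $b$ to the generator at its source. The relations make this well defined. They also give $z_b=0$ at the added points and $\varepsilon z_b=\kappa z_b$ at a stop with tag $\kappa$.

An arrow sends the element at a tail to the element at the head. On the element at a head, the next arrow of the same triangle acts as $0$, and for a monogon turn $\varepsilon$ acts as $1$, by the relations of $\Lambda$. So $b\mapsto z_b$ is a homomorphism, and it is inverse to the first map. ∎

The algebra of the oppositely oriented surface is $\Lambda^{\mathrm{op}}$. On that surface, the construction applied to $\rho\gamma$ pushes its endpoints half a step back. It therefore gives $\hat\gamma$ with sources and sinks exchanged. Since $\rho$ changes the tags, the idempotents $e_b$ stay the same. The resulting map is $\partial_\gamma^*=\operatorname{Hom}(\partial_\gamma,\Lambda)$, up to signs.

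Vector space duality $\mathbb D$ takes the module of a string over $\Lambda^{\mathrm{op}}$ to the module of the same string over $\Lambda$, with the labels on each turn exchanged. Lemma 5 and Proposition 4(b) give
$$\mathbb D\operatorname{coker}\partial_\gamma^*\cong M(\rho\gamma).\tag{5.1}$$

If $\gamma\in T^\times$ corresponds to $i$, then $\partial_\gamma$ is $\Lambda e_i\to0$, so $M(\rho\gamma)$ is the injective at $i$. Symmetrically, if $\rho\gamma$ corresponds to $i$, then $\partial_\gamma$ is $0\to\Lambda e_i$. In both cases (F1) gives (2).

In the remaining case $P_0$ and $P_1$ are nonzero. Since the zigzag is connected and its paths are basis elements of $\Lambda$, we have $\partial_\gamma\ne0$. Its entries lie in the radical, because a path from a source to a sink consisting of one monogon turn would violate (A1). Thus $M(\gamma)$ is not projective, and $\partial_\gamma$ is the sum of a minimal presentation and a map $P\to0$. By (5.1),
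$$M(\rho\gamma)\cong\tau M(\gamma)\oplus\mathbb D P^*.$$
Indecomposability forces $P=0$, and (F1) gives (2). ∎

We have also shown that $\partial_\gamma$ is a minimal presentation for every string.

## 6. Intersections: proof of (3)

Suppose first that $\gamma\in T^\times$ corresponds to $i$. Then $\dim\operatorname{Ext}^1(X_\gamma,X_\delta)=\dim M(\delta)_i$. For an arc that is not a radius, this counts the crossings with $\delta$. For $i=p_{1-\kappa}$, it counts the turns of $\delta$ in the monogon, each of which crosses the radius once, and the stops there with tag $1-\kappa$. In both cases it equals $\operatorname{Int}(\gamma,\delta)$.

By symmetry, we may now assume that both curves are strings. Put $M=M(\gamma)$ and $N=M(\delta)$, and compute $\dim C^0$ one segment of $\gamma$ at a time.

- A turn with tail on $a$ contributes $\dim N_a$.
- A stop at $p$ with tag $\kappa$ contributes $\dim N_{p_\kappa}$.
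- A stop from a side $a$ of a triangle contributes
$$\dim\ker(N_a\to N_{a'})=\dim N_a-\dim N_{a'}+\dim\operatorname{coker}(N_a\to N_{a'}).$$

Here $N_{a'}=0$ if $a'$ is a boundary segment. Let $m(\gamma,\delta)$ be the sum of the cokernel terms.

Now subtract $\dim C^1$, which is one term $\dim N_a$ for each point of $\gamma$ on $a$. At a point $b$ of $\gamma$, what remains is $\dim e_bN$ for a source of $\hat\gamma$, $-\dim e_bN$ for a sink, and $0$ otherwise. The terms $-\dim N_{a'}$ account for the added sinks. Hence
$$\dim C^0-\dim C^1=\hom(P_0,N)-\hom(P_1,N)+m(\gamma,\delta).$$
By (F2) and Proposition 4, $\hom(N,\tau M)=n_0(\gamma,\delta)+m(\gamma,\delta)$. So (F1) gives
$$\dim\operatorname{Ext}^1(X_\gamma,X_\delta)=n_0(\gamma,\delta)+n_0(\delta,\gamma)+m(\gamma,\delta)+m(\delta,\gamma).\tag{6.1}$$

Interior intersections correspond to pairs of crossing lifts in the universal cover, up to deck transformations. The pairs of lifts that cross a common arc correspond to the lines of $G(\gamma,\delta)$. The two lifts cross each other exactly when the signs are $(+,+)$ or $(-,-)$.

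Exchanging $\gamma$ and $\delta$ reverses all signs. So the lines contributing to the first two terms of (6.1) are the following.

- A line with equal nonzero signs contributes $1$.
- A line with exactly one sign $0$ contributes $1$ if that end has different tags.
- A diagonal line contributes $2$ if both ends are at punctures and have different tags.

The last two cases give exactly the tagged intersections.

Two lifts with no common arc can cross only in a cell where their segments have no common side. In a lifted monogon such segments are disjoint. In a triangle they always cross, and at least one is a stop.

Finally, $\operatorname{coker}(N_a\to N_{a'})$ has a basis indexed by the segments of $\delta$ in that triangle that meet $a'$ but not $a$. Thus the last two terms of (6.1) count each of these remaining crossings once. This proves (3). ∎

## 7. Rigid objects: proof of (4)

**Proposition 6.** *Every indecomposable module $M$ with $\operatorname{Ext}^1_\Lambda(M,M)=0$ is the module of a string.*

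*Proof.* **A candidate diagram.** Put $\dim M_a$ points on each arc $a$. For each triangle arrow $\alpha$, draw $\operatorname{rank}M_\alpha$ nested turns, using the points nearest its corner. The relations $\beta\alpha=0$ ensure that there is room. In the monogon of $p$, draw $\min(\dim M_{p_0},\dim M_{p_1})$ nested turns in the same way. Complete the diagram by stops, tagging those at $p$ with the eigenvalue of $\varepsilon$ of larger multiplicity.

Let $Y=\bigoplus Y_j$ be the module of this diagram, split into its components. Representations of a cell are determined by these dimensions and ranks, so $Y|_E\cong M|_E$ for every cell $E$, whatever the weights.

Looking into a cell across an arc, $\theta$ weakly increases from left to right. From a vertex $(b,c)$ with $b\ne c$, travel in the direction in which $c$ is to the right of $b$. Nested turns preserve this position. So if the vertex lies on a line, the end ahead has sign $+$ or $0$, and the end behind has sign $-$ or $0$. All tags at a puncture agree, so *every line has a good end*.

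Choose the triangle weights and $\lambda$ generically. Then $\Phi(Y_i,Y_j)$ is surjective unless $i=j$ and this component is closed. Indeed, it suffices to check this at $\lambda=0$. Lines with a good end give surjective blocks. A cycle gives a square block, which is singular only when a certain Laurent monomial in the weights equals $\pm1$. For $i\ne j$ this monomial is nonconstant, since the cycle runs round $Y_i$ in one direction.

**Regluing.** For $g\in\mathcal G=\prod_a GL(Y_a)$, let $Y^g$ be the module obtained by gluing the $Y|_E$ across each arc $a$ by $g_a$. The isomorphism classes of these modules are the orbits of $A=\prod_E\operatorname{Aut}(Y|_E)$, acting by
$$(u\cdot g)_a=u_a^+g_a(u_a^-)^{-1}.$$
The group $A$ is open in $C^0$, and the differential of $u\mapsto u\cdot1$ at the identity is $\Phi(Y,Y)$. The orbit $\Omega=\{g:Y^g\cong M\}$ is nonempty, and it is open by (F3). Hence it is dense.

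Let $\mathcal G'\subset\mathcal G$ be the subgroup preserving every $Y_j$. By the surjectivity for $i\ne j$, the map $A\times\mathcal G'\to\mathcal G$ has surjective differential at the identity. Its image therefore meets $\Omega$. Since $M$ is indecomposable, the diagram is connected.

Suppose it is closed. Then no end has sign $0$, so each line has exactly one good end. Consequently $\dim A=\dim C^0=\dim C^1=\dim\mathcal G$. But the scalars in $A$ act trivially, so there can be no dense orbit.

The diagram is therefore open, and $\Phi(Y,Y)$ is surjective. The orbit of $1$ is dense, so $M\cong Y$.

**The diagram is a string.** Use the standard weights and labels. The line in (A1) starts with sign $-$, so its other sign is $+$ or $0$. If it were $0$, the diagram would consist of two identical halves joined by a monogon turn. Pair their points to write the underlying space as $Z\otimes k^2$. The central turn acts on one copy of $k^2$ by a rank-one idempotent $e$, and all other segments act only on the factor $Z$. Then $1\otimes e$ would split $M$.

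So (A1) holds. If both stops are at punctures, the diagram has no crossings, and Lemma 2 gives (A2). ∎

Let $X\notin\operatorname{add}\Gamma$ be indecomposable and rigid. Then $\operatorname{Hom}(HX,\tau HX)=0$ by (F1), so $HX$ has no self-extensions by the Auslander–Reiten formula. Thus $X$ is a string object.

By (3), indecomposable rigid objects correspond to tagged curves with $\operatorname{Int}(\gamma,\gamma)=0$. These are the simple curves satisfying (T1) whose tags agree when both ends lie at the same puncture; (T2) is automatic by Lemma 2. They are thus the tagged arcs of [FST], and $\operatorname{Int}=0$ is exactly compatibility of tagged arcs.

By (3) and (F1), tagged triangulations correspond to basic cluster-tilting objects. In both exchange graphs, adjacency means differing in one element. So the graphs are isomorphic, and (F4) gives connectedness. ∎

## 8. Change of triangulation: proof of (1)

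We use two moves. An *ordinary flip* flips an arc that is neither a radius nor a noose. A *digon flip* moves a radius and its noose to the other vertex of the surrounding digon.

**Lemma 7.** *These moves connect all admissible triangulations.*

*Proof.* Triangulations with the same system of radii are connected by (F4), applied to the complement of the monogons. Suppose two systems differ in one radius, and the old and new radii do not cross. A neighbourhood of their union is a digon, so a digon flip passes between suitable triangulations with these systems.

For general systems $R,R'$, use induction on the number of crossings. If there are none, replace the radii one at a time. Otherwise follow a radius of $R'$ from the boundary to its first crossing with $R$, say with $r$, and then follow $r$ to its puncture. A parallel copy of this path does not cross $R$, and it crosses $R'$ fewer times than $r$ does. Replace $r$ by it. ∎

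We recall the general mutation theorem. Let $i$ be a vertex on no $2$-cycle of a loop-free quiver with potential. *Premutation* [DWZ] reverses the incoming arrows $\alpha$ and outgoing arrows $\beta$ at $i$ and adds composite arrows $[\beta\alpha]$. The new potential is $[W]+\sum[\beta\alpha]\alpha^*\beta^*$.

A *decorated representation* is a module $M$ together with a vector space $V_j$ at each vertex. It gives maps
$$M_{\rm in}\xrightarrow{\alpha}M_i\xrightarrow{\beta}M_{\rm out}\xrightarrow{\omega}M_{\rm in},$$
where $\omega$ has entries $\partial_{[\beta\alpha]}[W]$. Its premutation changes only the spaces at $i$:
$$M_i'=\frac{\ker\omega}{\operatorname{im}\beta}\oplus\operatorname{im}\omega\oplus\frac{\ker\alpha}{\operatorname{im}\omega}\oplus V_i,\qquad
V_i'=\frac{\ker\beta}{\ker\beta\cap\operatorname{im}\alpha}.\tag{8.1}$$
After choosing splittings, $-\beta^*$ is the natural map onto the first two summands and $\alpha^*$ is the inclusion of the middle two. The arrow $[\beta\alpha]$ acts as $\beta\alpha$.

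**(F5)** [KY, Theorem 3.2; Pl, Proposition 4.1]. Describe an object $X$ by $HX$, decorated with the multiplicities of the $\Gamma_j$ in $X$. There is a triangle equivalence of cluster categories that acts on isomorphism classes by premutation. Changes of variables in the potential, and deletion of a trivial quadratic summand, also give triangle equivalences [KY, §2]. These act through the induced isomorphisms of Jacobian algebras.

The quiver $Q_T$ has no loops or $2$-cycles, since these would surround an interior vertex of the triangles. So (F5) applies.

Cut a curve along the sides of the quadrilateral or digon being flipped, treating identified sides as separate copies. The maps $\alpha,\beta,\omega$ split as direct sums over the pieces inside. Formula (8.1) is additive and leaves the spaces on the sides unchanged. It therefore suffices to check each piece, keeping its points on the sides fixed. By Proposition 4(b) and rescaling, we may ignore weights and the labels of turns.

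Below, arrows at boundary segments are omitted, and an arrow at a noose stands for the sum of its components. We write a piece by listing the arcs that it meets.

### Ordinary flip

The two triangles give cycles $s_j\xrightarrow{\alpha_j}i\xrightarrow{\beta_j}t_j\xrightarrow{\omega_j}s_j$ for $j=1,2$. Their terms in the premutated potential are
$$\sum_j[\beta_j\alpha_j](\omega_j+\alpha_j^*\beta_j^*)+\sum_{j\ne l}[\beta_l\alpha_j]\alpha_j^*\beta_l^* .$$
A change of the variables $\omega_j$ makes the first sum a trivial summand. Deleting it leaves $W_{T'}$.

The following table lists all pieces before and after the flip. Here $j\ne l$, and $i^-$ denotes the diagonal itself, represented by the decoration $V_i=k$.

| in $T$ | in $T'$ |
|---|---|
| $t_j\to s_j$ | $t_j\to i\to s_j$ |
| $s_j$; $\ t_j$ | $i\to s_j$; $\ t_j\to i$ |
| $s_j\to i\to t_l$ | $s_j\to t_l$ |
| $s_j\to i$; $\ i\to t_j$ | $s_j$; $\ t_j$ |
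| $s_1\to i\leftarrow s_2$ | $s_1\leftarrow i\to s_2$ |
| $t_1\leftarrow i\to t_2$ | $t_1\to i\leftarrow t_2$ |
| $i$; $\ i^-$ | $i^-$; $\ i$ |

For each piece, at most one of the five terms in (8.1) is nonzero, and that term is one-dimensional. The formula gives the right-hand entry, up to signs.

### Digon flip

The triangle gives $s\xrightarrow{\alpha}p\xrightarrow{\beta}t\xrightarrow{\omega}s$. Premutate at the two non-adjacent vertices $p_0,p_1$, and put $c_j=[\beta_j\alpha_j]$. The affected terms of the potential become
$$(c_0+c_1)(\omega+\alpha_0^*\beta_0^*)+c_1(\alpha_1^*\beta_1^*-\alpha_0^*\beta_0^*).$$
The first term becomes a trivial summand after changing the variables $c_0$ and $\omega$. Delete it, change the sign of $\beta_0^*$, and call the vertex replacing $p_j$ by the name $p_{1-j}$. This gives $(Q_{T'},W_{T'})$, with the arrow $s\to t$ acting as $\beta\varepsilon\alpha$.

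Write $p\Rightarrow p$ for a monogon turn and $p_\kappa$ for a stop with tag $\kappa$. Write $r_\kappa$ for the radius of the triangulation with tag $\kappa$. By (A1), the following list of pieces is complete.

| | in $T$ | in $T'$ |
|---|---|---|
| a | $t\to s$; $\ s$; $\ t$ | $t\to p\Rightarrow p\to s$; $\ p\Rightarrow p\to s$; $\ t\to p\Rightarrow p$ |
| b | $s\to p\Rightarrow p\to t$; $\ s\to p\Rightarrow p$; $\ p\Rightarrow p\to t$ | $s\to t$; $\ s$; $\ t$ |
| c | $s\to p\Rightarrow p\leftarrow s$; $\ s\to p_\kappa$ | $s\leftarrow p\Rightarrow p\to s$; $\ s\leftarrow p_\kappa$ |
| d | $t\leftarrow p\Rightarrow p\to t$; $\ t\leftarrow p_\kappa$ | $t\to p\Rightarrow p\leftarrow t$; $\ t\to p_\kappa$ |
| e | $p_\kappa$; $\ r_\kappa$ | $r_\kappa$; $\ p_\kappa$ |

We check each row against (8.1).

(a) Both new spaces are $k$. When present, the incoming arrow has image spanned by $(1,-1)$, and the outgoing arrow is the sum of the coordinates. Take $(1,-1)$ as the tail and its image under $\varepsilon$ as the head.

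(b) Every nonzero $\alpha_j$ or $\beta_j$ is an isomorphism, and the new spaces vanish. For the first piece, $\beta\varepsilon\alpha=1$.

(c) The map $\alpha$ is an isomorphism. The new space at $p$ is $\ker\alpha_0\oplus\ker\alpha_1=M_s$. Because of the renaming, the new idempotent is $\alpha^{-1}\varepsilon\alpha$.

(d) Dually, the new space is $\operatorname{coker}\beta_0\oplus\operatorname{coker}\beta_1\cong M_t$, with idempotent $\beta\varepsilon\beta^{-1}$.

(e) Mutation exchanges a simple module with the decoration at its vertex, and $r_\kappa$ is the decoration at $p_{1-\kappa}$.

Thus each move gives a triangle equivalence sending $X^T_\gamma$ to $X^{T'}_\gamma$ for all $\gamma$. Lemma 7 gives (1), and the theorem is proved. ∎

## References

- [AB] C. Amiot, T. Brüstle, *Derived equivalences between skew-gentle algebras using orbifolds*, arXiv:1912.04367.
- [AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).
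- [Am] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier 59 (2009).
- [AP] C. Amiot, P.-G. Plamondon, *The cluster category of a surface with punctures via group actions*, arXiv:1707.01834.
- [Bo] V. Bondarenko, *Representations of bundles of semichained sets and their applications*, St. Petersburg Math. J. 3 (1992).
- [BR] M. Butler, C. M. Ringel, *Auslander–Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987).
- [BZ] T. Brüstle, J. Zhang, *On the cluster category of a marked surface without punctures*, Algebra Number Theory 5 (2011).
- [Ca] A. Carroll, *Generic modules for gentle algebras*, J. Algebra 437 (2015).
- [CB1] W. Crawley-Boevey, *Functorial filtrations II: clans and the Gelfand problem*, J. London Math. Soc. 40 (1989).
- [CB2] W. Crawley-Boevey, *Maps between representations of zero-relation algebras*, J. Algebra 126 (1989).
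- [De] B. Deng, *On a problem of Nazarova and Roiter*, Comment. Math. Helv. 75 (2000).
- [DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations I*, Selecta Math. 14 (2008).
- [FST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces I*, Acta Math. 201 (2008).
- [G1] C. Geiß, *Maps between representations of clans*, J. Algebra 218 (1999).
- [G2] C. Geiß, *On homomorphisms and generically τ-regular components for skewed-gentle algebras*, arXiv:2307.10306.
- [Ga] P. Gabriel, *Finite representation type is open*, Lecture Notes in Math. 488 (1975).
- [GLW] C. Geiß, D. Labardini-Fragoso, J. Wilson, *Laminations of punctured surfaces as τ-regular irreducible components*, arXiv:2308.00792.
- [HZZ] P. He, Y. Zhou, B. Zhu, *A geometric model for the module category of a skew-gentle algebra*, arXiv:2004.11136.
- [Ka] V. Kac, *Infinite root systems, representations of graphs and invariant theory II*, J. Algebra 78 (1982).
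- [KR] B. Keller, I. Reiten, *Cluster-tilted algebras are Gorenstein and stably Calabi–Yau*, Adv. Math. 211 (2007).
- [KY] B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011).
- [Pa] Y. Palu, *Cluster characters for 2-Calabi–Yau triangulated categories*, Ann. Inst. Fourier 58 (2008).
- [Pl] P.-G. Plamondon, *Cluster algebras via cluster categories with infinite-dimensional morphism spaces*, Compos. Math. 147 (2011).
- [QZ] Y. Qiu, Y. Zhou, *Cluster categories for marked surfaces: punctured case*, Compos. Math. 153 (2017); arXiv:1311.0010.
- [Yu] T. Yurikusa, *Density of g-vector cones from triangulated surfaces*, arXiv:1904.12479.
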